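\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\newcommand{\cU}{\mathcal U}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Stochastic Ising models in an ergodic environment]
{Stochastic Ising models in an ergodic environment: stationary measures that are not Gibbs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Holley and Stroock proved that in dimensions one and two every stationary measure of a stochastic Ising model is a Gibbs state. We show that their theorem fails in high dimensions, even for statistically homogeneous models. We construct a stationary ergodic potential on $\Z^d$, of finite range and with finitely many local forms, such that for every realization the heat-bath dynamics has a stationary measure that is not Gibbs. The potential is a limit in density of periodic ones, and it can be made to vanish outside a set of arbitrarily small density. The stationary measure is driven from infinity by an almost conserved charge. The proof treats the failure of the conservation law as a form-bounded perturbation and controls it by a Hardy-type inequality on the configuration space.
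\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We study the Markov process on $\{0,1\}^{\Z^d}$ with generator
\begin{equation}
\label{gen}
L\varphi(\sigma)=\sum_{s\in\Z^d}
\frac{\varphi(\sigma^s)-\varphi(\sigma)}{1+e^{H(\sigma^s)-H(\sigma)}},
\qquad
H(\sigma)=\sum_{s\in\Z^d}\Phi_s\big((\sigma_{s+y})_{|y|\le r_0}\big),
\end{equation}
where $\sigma^s$ is $\sigma$ with the spin at $s$ flipped and the functions $\Phi_s$ are uniformly bounded. This is the stochastic Ising model with potential $\Phi$ and heat-bath rates. The rates have finite range and are bounded away from zero. A probability measure is reversible for \eqref{gen} if and only if it is a Gibbs state for $\Phi$ \cite[Ch.\,IV, \S 2]{L}.

It is a classical question whether every \emph{stationary} measure of \eqref{gen} is a Gibbs state. The answer is positive in two situations. Holley \cite{H} proved it in every dimension when the potential and the measure are both translation invariant. Holley and Stroock \cite{HS} proved it for $d\le2$ with no assumption on the measure. For the question in dimensions $d\ge3$, see \cite[Ch.\,IV]{L}.

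The free energy argument behind both theorems shows that a stationary measure can fail to be Gibbs only if it is supplied with free energy from infinity. One might expect that a medium which looks the same everywhere cannot deliver such a supply to a single place. We show that it can, when homogeneity is understood as in the theory of disordered systems.

\subsection{Main result}

\begin{theorem}
\label{main}
There is $d_0$ such that, for every $d\ge d_0$, there are a range $r_0$ and a stationary ergodic random field $(\Phi^\omega_s)_{s\in\Z^d}$, with values in a finite set of local functions, having the following property. For every $\omega$, the dynamics \eqref{gen} with potential $\Phi^\omega$ has a stationary measure that is not a Gibbs state for $\Phi^\omega$, and hence is not reversible.
\end{theorem}

\begin{remark}
The potential is a sum of periodic potentials whose supports have summable densities. The total density can be made arbitrarily small without changing the bounds on the range and the strength, see Section \ref{embed}.
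\end{remark}

\begin{remark}
The potential has many-body terms and is not ferromagnetic, and $d_0$ is large. The theorem says nothing about dimensions $3\le d<d_0$, about independent couplings, or about potentials that are exactly translation invariant.
\end{remark}

\subsection{Literature}
The method of \cite{HS} was extended to lattice diffusions by Fritz \cite{F}, and to limit points of the dynamics in dimensions one and two by Jahnel and K\"oppl \cite{JK}. We are not aware of a published counterexample in the setting \eqref{gen}.

For conservative systems, non-reversible stationary measures are well known. The symmetric exclusion process has one for each non-constant harmonic function with values in $[0,1]$ \cite[Ch.\,VIII]{L}. Our construction imitates this mechanism, and it meets two obstacles. First, \eqref{gen} has no conservation law. Second, in an ergodic environment any place that absorbs the flux recurs with positive density, so the flux has to be steered past all such places but one.

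\subsection{Main instruments: form-boundedness, a Hardy-type inequality and monotone comparison}
The charge is carried by domain walls of a $\Z_n$ clock model on a network of ribbons. A wall disappears only when many walls meet, which is very unlikely in a wide ribbon. We tilt the Gibbs measure by $e^F$, where $F$ is the total worth of the walls. Relative to the tilted measure, the dynamics is reversible up to a drift $\nabla F$. We prove that $|\nabla F|^2$ is form-bounded with a small bound and absorb it into the Dirichlet form. This is the usual device in the theory of diffusions with singular drift; see Kovalenko and Sem\"enov \cite{KS}, and Kinzebulatov and Vafadar \cite{KV}, where it is also interpreted in terms of entropy and Fisher information.

The form bound is small because the network repeatedly exchanges one wall for many walls of smaller worth. Its proof rests on a Hardy-type inequality, obtained by routing a wall to infinity along a random flow.

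The flux is steered by valves in a hierarchy of periodic networks. The valves obey an address which is stored in the \emph{state} of the system and is copied down from infinity. We control the address by comparison with a ferromagnet. Protecting information by a hierarchy of growing scales is an idea familiar from the work of G\'acs \cite{G}.

\subsection{Structure of the paper}
Section \ref{aux} contains two standard estimates. The potential is defined in Section \ref{pot}. In Section \ref{proof} we state three propositions and deduce Theorem \ref{main}. The propositions are proved in Sections \ref{addr_sect}--\ref{form_sect}.

\section{Notations and auxiliary results}
\label{aux}

\textbf{1.} The parameters are fixed in the order
$$
\beta,\quad \varepsilon,\quad A,\quad n,\quad d,\quad J,\quad B,\quad \ell_0 .
$$
Here $\varepsilon$ is small and each of the others is large, depending on those before it. The numbers $n$ and $1/\varepsilon$ are powers of $2$, and $A$ is an integer. Constants $C$ and $c\in(0,1]$ depend at most on $\beta$, which is absolute. Any other dependence is shown by subscripts. \emph{Levels} are integers $\ell\ge\ell_0$, so a factor $C_{n,d}\,\ell^{C}$ is always at most $e^{\ell}$. We put $r=2d$ and $\delta=1/(20(r+1))$.

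For $a\in\Z_n$, let $\tilde a\in(-n/2,n/2]$ be its representative and put $|a|=|\tilde a|$. A $\Z_n$-valued spin is stored as $\log_2n$ binary spins, and the dynamics flips these one at a time.

\medskip
\textbf{2.} The first estimate is the cut-width bound obtained by canonical paths, cf.\ \cite{BKMP}.

\begin{lemma}
\label{cut}
Let $m\propto e^{-\sum_k u_k}$ be a probability measure on $\Z_n^N$, where $0\le u_k\le\beta n$. Suppose that, for every $i$, at most $b$ terms $u_k$ depend on coordinate $i$, and at most $b$ terms depend on both a coordinate $<i$ and a coordinate $\ge i$. Then
$$
{\rm Var}_m(g)\le Nn^2e^{3\beta nb}\sum_{i}\sum_a m(a)\big(g(a+\one_i)-g(a)\big)^2 .
$$
\end{lemma}

\begin{proof}
Pass from $a$ to $a'$ by replacing the coordinates in order. Exchanging the first $i-1$ coordinates of $a$ and $a'$ is a bijection of pairs, and it changes $m(a)m(a')$ by a factor at most $e^{2\beta nb}$. By the Cauchy--Schwarz inequality,
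$$
{\rm Var}_m(g)\le Ne^{2\beta nb}\sum_i\sum_a m(a)\max_{v\in\Z_n}\big(g(a+v\one_i)-g(a)\big)^2 .
$$
Write the last difference as a sum of at most $n$ unit steps. Along them, $m$ changes by a factor at most $e^{\beta nb}$.
\end{proof}

\textbf{3.} The second estimate concerns an Ising strip that is driven at one end and loaded at the other.

\begin{lemma}
\label{strip}
Let $4^\ell\le T\le C_d4^\ell$. For $\xi\in\{0,1\}^{[1,T]\times[1,10\ell]}$, consider the Gibbs measure with energy
$$
B\cdot\#\{\text{disagreeing bonds}\}-J\sum_{k=1}^{10\ell}\epsilon_k\,\xi(T,k)+3J\sum_{k\in O}\xi(1,k).
$$
Here $|O|\le\ell$, $\epsilon_k=\pm1$, and at most $\ell$ of the $\epsilon_k$ are negative. Then the first column contains more than $\delta\ell$ zeros with probability at most $e^{-J\ell}$, and any given spin is zero with probability at most $e^{-J}$.
\end{lemma}

\begin{proof}
A contour $\gamma$ is a connected component of the dual edges of the disagreeing bonds. Flipping one side of $\gamma$ erases it. If $|\gamma|<10\ell$, then one side, the interior, lies in the bounding box of $\gamma$. The interior contains at most $|\gamma|$ sites of the end columns, and none unless $\gamma$ touches an end. If $|\gamma|\ge10\ell$, either side contains at most $2|\gamma|$ such sites. So, for $B\ge16J$, given contours $\gamma_1,\dots,\gamma_k$ are all present with probability at most $\prod_ie^{-B|\gamma_i|/2}$. At most $C^k$ contours of length $k$ pass through a given edge.

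Call $\xi$ regular if all its contours are shorter than $10\ell$ and those touching an end have total length at most $\delta\ell$. For large $B$, the probability that $\xi$ is not regular is at most
$$
C\ell T(Ce^{-B/2})^{10\ell}+C^\ell e^{-B\delta\ell/4}\le e^{-2J\ell}.
$$
A regular $\xi$ is constant outside the interiors of its contours. If this constant is $0$, the global flip lowers the energy by at least $8J\ell-3J\ell-6J\delta\ell\ge4J\ell$. Hence this case has probability at most $e^{-4J\ell}$, which proves the first assertion. The second follows because a given site lies in the interior of a short contour with probability at most $Ce^{-B/2}$.
\end{proof}

\section{The potential}
\label{pot}

Consider nested partitions of $\Z^d$ into cubes of side $4^\ell$, $\ell\ge\ell_0$. Each cube of side $4^\ell$ carries a copy of the same finite spin system, called a \emph{unit of level $\ell$}. Its \emph{supplier} is the unit of the next larger cube containing it. If $\ell>\ell_0$, it has $4^d$ \emph{clients}, which we number by words of $r$ bits. We first describe the units abstractly and then place them in $\Z^d$.

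\subsection{Ribbons}
A network consists of vertices and links, and each vertex belongs to at most three links. There are three kinds of link:
\begin{enumerate}
\item[--] an \emph{ordinary link} has a lower vertex $x_0$, an upper vertex $x_1$, and $\partial e=\one_{x_0}-\one_{x_1}$;
\item[--] a \emph{splitter} has a lower vertex $x_0$, upper vertices $x_1,x_2$, and $\partial e=\one_{x_0}-\one_{x_1}-\one_{x_2}$;
\item[--] an \emph{outlet} has only an upper vertex $x_1$, and $\partial e=-\one_{x_1}$.
\end{enumerate}
A link of level $\ell$ has width $w(e)=10\ell$ and carries spins $\theta(e,h)\in\Z_n$, $1\le h\le w(e)$. The width $w(x)$ of a vertex is the least width of its links, and its level is the highest level of its links. The \emph{current} of $\theta$ is $\zeta=(q,j)$, where
\begin{align*}
q(x,h)&=\sum_e\partial e(x)\,\theta(e,h), && h\le w(x),\\
j(e,h)&=\theta(e,h+1)-\theta(e,h), && h<w(e).
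\end{align*}
We call the pairs $(x,h)$ and $(e,h)$ \emph{cells}, and $h$ the \emph{row}. The current satisfies
\begin{equation}
\label{cons}
q(x,h+1)-q(x,h)=\sum_e\partial e(x)\,j(e,h),\qquad h<w(x).
\end{equation}
Any $\Z_n$-valued solution of \eqref{cons} is called a \emph{cycle}. An example is the \emph{wall} $T_x$, which has $q(x,\cdot)=1$ and vanishes on all other cells. Adding $1$ to all spins of a link $e$ adds $\sum_x\partial e(x)T_x$ to the current.

Two cells are adjacent if they occur in the same identity \eqref{cons}. A \emph{polymer} of a cycle is its restriction to a connected component of its support. Each polymer is again a cycle.

Put $|\zeta|=\sum|q|+\sum|j|$. Some cells $(x,h)$ will be declared \emph{closed}. Let $U(\zeta)$ be the same sum with $|q(x,h)|$ replaced by $n\one_{\{q(x,h)\ne0\}}$ at closed cells, so that $U(\zeta)\ge|\zeta|$. The energy of the ribbons is $\beta U(\zeta)$.

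For a vertex $x$ of level $\ell$, let $N_x$ consist of the cells of the links containing $x$, the cells of the vertices of these links, and all cells adjacent to these. Let $\Gamma_x$ be the sum of the polymers that meet $N_x$. There are at most $C^{\ell+k}$ sets of $k$ cells all of whose components meet $N_x$, with $C$ absolute. We fix $\beta$ so large that, for every $n$,
\begin{equation}
\label{peierls}
\sum_{\Gamma}e^{-\beta|\Gamma|/2}\le C^\ell,
\end{equation}
where the sum runs over all possible values of $\Gamma_x$.

\subsection{The network of a unit}
Define $\ell_{k+1}=\lceil(1+\varepsilon/A)\ell_k\rceil$ for $k\ge0$, and put
$$
\lambda_\ell=2^{-An\ell_k}\quad(\ell_k\le\ell<\ell_{k+1}),\qquad
R_\ell=\lambda_\ell/\lambda_{\ell+1},\qquad
M=2^{(A+\varepsilon)n},\qquad \lambda_*=\lambda_{\ell_0}.
$$
Then
\begin{equation}
\label{lam}
2^{-An\ell}\le\lambda_\ell\le2^{-(A-2\varepsilon)n\ell},\qquad
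R_\ell\le2^{2\varepsilon n\ell},\qquad
\sum_{i\le\ell,\;R_i>1}i\le CA\ell/\varepsilon .
\end{equation}

A \emph{path} of level $\ell$ is a chain of ordinary links, of length between $4^\ell$ and $C_d4^\ell$. The exact lengths are determined in Section \ref{embed}. All connections below are paths.

A unit of level $\ell$ has $m_\ell=M^{\ell-\ell_0}\lambda_*/\lambda_\ell$ \emph{bottom terminals}. The following structure is attached to each of them.

\smallskip
(a) Going up, there is a \emph{rack}: a chain of $R_\ell-1$ splitters, with the vertex $x_1$ of each joined to the vertex $x_0$ of the next. Its $R_\ell$ outputs are the vertices $x_2$ and the last $x_1$. If $R_\ell=1$, the only output is the terminal itself.

(b) Above each output there is a complete binary tree with $M$ leaves, branching upwards. The leaves are the \emph{top terminals}. A unit has $m_\ell R_\ell M=m_{\ell+1}$ of them, and we match them with the bottom terminals of level $\ell+1$.

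(c) Going down, for $\ell>\ell_0$, there is a binary tree with $4^d$ leaves, one for each client. Each leaf is joined to a \emph{valve}, and the valve is joined to the matching top terminal of that client. A valve is a chain of $n^2\ell$ vertices joined by ordinary links. All these links have level $\ell$.

(d) For $\ell=\ell_0$, the only bottom terminal is instead joined to one valve, and the valve is joined to an outlet. All cells $(x,h)$ of this valve are permanently closed.

\smallskip
Each vertex gets a \emph{worth} $\lambda(x)$. It equals $\lambda_\ell$ at the bottom terminals and $\lambda_{\ell+1}$ at the outputs. It is constant along ordinary links and satisfies $\lambda(x_0)=\lambda(x_1)+\lambda(x_2)$ at splitters.

\subsection{Cables}
A \emph{cable} of level $\ell$ is a family of Ising strips indexed by $(i,h)\in[1,n^2\ell]\times[1,10\ell]$. Each strip has the shape described in Lemma \ref{strip} and energy $B$ per disagreeing bond. Its last column is its input and its first column is its output. A cable has a label $(k,b)$, with $\ell_0<k\le\ell$ and $1\le b\le r$. It is meant to carry bit $b$ of the number of the client chosen at level $k$. Cables are introduced by two rules.

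\smallskip
(i) Each valve of level $\ell>\ell_0$ has $r$ cables of its own, of level $\ell$, with labels $(\ell,1),\dots,(\ell,r)$. Let $x$ be the $i$-th vertex of the valve. The cell $(x,h)$ reads the spin at $(1,1)$ in strip $(i,h)$ of each of these cables. It is closed unless the word it reads is the number of the client to which the valve leads. Cells outside valves are never closed.

(ii) For each cable of level $\ell$ with label $(k,b)$, the unit of level $\ell+1$ has ten further groups of $r+1$ cables. The labels in each group are $(k,b),(\ell+1,1),\dots,(\ell+1,r)$. These groups serve the copies of that cable in all $4^d$ clients, as follows. Fix a strip index $(i,h)$ of level $\ell$ and an input row $(a-1)\ell+t$, where $1\le a\le10$ and $1\le t\le\ell$. Let $s_0,\dots,s_r$ be the spins at $(1,t)$ in the strips $(i,h)$ of group $a$. Let $y^{v}$ be the corresponding input spin in client number $v$. We add the energy
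\begin{equation}
\label{contact}
J\,\one\big\{y^{(s_1,\dots,s_r)}\ne s_0\big\}.
\end{equation}

Flipping any one spin changes \eqref{contact} by at most $J$, although the term involves $4^d$ clients. For this reason the number of cables can grow much more slowly than the volume. The Hamiltonian $H$ is the sum of $\beta U$, the bond energies of the strips, and the terms \eqref{contact}.

\subsection{Placing the units in $\Z^d$}
\label{embed}
Call \emph{nodes} the terminals, branching vertices, splitters, outlets, valves, and the junctions of rule (ii), one for each cable that is served. Every path and every cable joins two nodes, which lie in the same unit or in a unit and its supplier. At most $C_d$ of them end at a given node.

A unit of level $\ell$ has at most $2^{3An\ell}$ nodes other than junctions. Its number of cables $k_\ell$ satisfies $k_\ell\le r2^{3An\ell}+10(r+1)k_{\ell-1}$. Take $d=2d_1+3$ with $d_1$ large. Then the unit has fewer than $2^{(\ell-1)d_1}$ nodes, and we give them distinct names $a\in\{0,\dots,2^{\ell-1}-1\}^{d_1}$. Write $\Z^d=\Z^3\times\Z^{d_1}\times\Z^{d_1}$ and call the last two factors \emph{blocks}. Relative to the corner of its cube, we place node $a$ at
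$$
\big(0,\;2^\ell(2a+\one),\;2^\ell(2a+\one)\big).
$$
The $i$-th vertex of a valve is displaced from its node by $ie_3$. The ends of the cables of group $a$ in rule (ii) are displaced by $(a-1)\ell e_2$.

A path or cable of level $\ell$ follows a route $(p_t)$. The route first makes $4^{\ell+2}$ steps in the direction $e_4$, during which it also moves the first three coordinates to their final values, by at most one unit per step. It then moves the coordinates $4,5,\dots,d$ to their final values, one after another. The spin $\theta(e,h)$ of a link located at $p$ is placed at $p+he_1$. The spin $(t,k)$ of strip $(i,h)$ is placed at $p_t+he_1+ke_2+ie_3$. Every term of $H$ now has bounded diameter.

Each site $y$ receives at most $C_{n,d}$ spins. Indeed, at every point of a route one of the two blocks agrees with the same block of an endpoint. The value of that block determines the level of the endpoint, through its $2$-adic valuation relative to the partitions, and it determines the name of the endpoint. Only $C_d$ units of that level are close enough to $y$. Finally, a route takes each value of the last $d-3$ coordinates at most twice.

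Give every site the same number $S$ of slots, fill them by a translation covariant rule, and put free spins in the unused slots. Only finitely many local forms of $H$ occur. The nested partitions are parametrized by $\omega$ in the $d$-th power of the group of $2$-adic integers. Translations act on this group ergodically for the Haar measure, and the potential is a measurable covariant function of $\omega$. To have one spin per site, stretch the lattice by the factor $S$ in one direction and add a uniform shift modulo $S$. The resulting field is stationary and ergodic. Level $\ell$ is periodic and has density at most $2^{-\ell}$, and the bounds on $S$, the range and the strength do not depend on $\ell_0$.

We take this $d$ as $d_0$. In higher dimensions we use non-interacting identical layers and the product of the stationary measures constructed below.

\section{Proof of Theorem \ref{main}}
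\label{proof}

Fix $\omega$ and a unit $\cU_{\ell_0}$ of level $\ell_0$. Let $\cU_{\ell+1}$ be the supplier of $\cU_\ell$, and let $v_{\ell+1}$ be the number of $\cU_\ell$ as a client. Denote by $x_*$ the bottom terminal of $\cU_{\ell_0}$.

A spin of a cable of $\cU_\ell$ with label $(k,b)$ is \emph{right} if it equals bit $b$ of $v_k$. A valve cell of $\cU_\ell$ is \emph{faulty} if it reads a spin that is not right. The valves of $\cU_\ell$ that lead to $\cU_{\ell-1}$ are \emph{open}, and its other valves are \emph{shut}. Thus a cell $(x,h)$ of a valve, if not faulty, is closed exactly when the valve is shut.

The \emph{active} network consists of the networks of the $\cU_\ell$, without the parts below the shut valves. The \emph{core} is the active network without the lower halves of the shut valves.

\subsection{The finite system and the tilt}
Let $K$ be large. Keep the units of level at most $K$, and the free spins, that belong to the cube of $\cU_K$ or to one of its $3^d-1$ neighbours. Drop all other units together with their terms in $H$. Give each input spin of the cables of $\cU_K$ the energy $J\one\{\text{not right}\}$. To each top terminal $x$ of $\cU_K$ attach a \emph{reservoir}. This is an upward link of level $K$ with $\partial e=\one_x$, carrying a single $\Z_n$-spin shared by all rows. Let $\mu$ be the Gibbs measure of this finite system. All estimates below are uniform in $K$.

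For a polymer $\gamma=(q,j)$, let $w(\gamma)$ be the least width of the vertices that carry a cell of $\gamma$ or belong to a link that does. We say that $\gamma$ is \emph{counted} if it lies in the core and $|\gamma|\le nw(\gamma)/10$. A counted polymer has a \emph{light row}, that is, a row $h\le w(\gamma)$ with $\sum_x|q(x,h)|\le n/5$. Its \emph{value} is
$$
V(\gamma)=\sum_x\lambda(x)\,\tilde q(x,h).
$$
This does not depend on the light row. To see it, note that $\gamma$ meets at most one splitter, because paths are long. If it meets none, then $\lambda$ is constant on it, and $\sum_xq(x,h)$ does not depend on $h$ by \eqref{cons}. If it meets one, let $a_0,a_1,a_2$ be the sums of $\tilde q(\cdot,h)$ over the three arms. By \eqref{cons}, $a_0+a_1$ and $a_0+a_2$ do not depend on $h$ modulo $n$, and
$$
V(\gamma)=\lambda(x_1)(a_0+a_1)+\lambda(x_2)(a_0+a_2).
$$
In light rows these sums have modulus at most $n/5$, so the congruences are equalities.

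Put
$$
F=\sum_{\gamma\text{ counted}}V(\gamma),\qquad \nu\propto e^F\mu .
$$
If the current is changed in $k$ cells within distance $2n^2\ell$ of a vertex of level $\ell$, then at most $Ck$ polymers are affected, and
\begin{equation}
\label{lip}
F\text{ changes by at most }Ckn\lambda_\ell .
\end{equation}
By \eqref{lam}, this is at most $1$. For an active vertex $x$ of level $\ell$, define the events
\begin{align*}
\cB_x&=\{U(\Gamma_x)\ge n\ell/3\},\\
\cG_\ell&=\{\text{for each $k\ge\ell$, every connected set of at most $10n^2k$ cells}\\
&\qquad\text{contains fewer than $10k/n$ faulty cells of $\cU_k$}\}.
\end{align*}
The event $\cG_\ell$ depends only on the cables.

\begin{lemma}[Almost conservation]
\label{almost}
A flip changes $F$ only if the flipped spin belongs to a link with an active vertex. If $x$ is such a vertex, of level $\ell$, then $F(\sigma^s)=F(\sigma)$ for $\sigma\in\cG_\ell\setminus\cB_x$. Moreover, outside $\cB_{x_*}$, adding $T_{x_*}$ to the current increases $F$ by exactly $\lambda_*$.
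\end{lemma}

\begin{proof}
The first assertion holds because $F$ depends only on the polymers in the core. A flip in row $h_0$ changes at most five cells. It replaces $\Gamma=\Gamma_x$ by a cycle $\Gamma'$ with the same $q$ in all rows other than $h_0$, and it leaves the remaining polymers unchanged. Outside $\cB_x$ we have $|\Gamma|,|\Gamma'|\le n(\ell-1)$. So a polymer of $\Gamma$ or $\Gamma'$ is counted exactly when it lies in the core.

Suppose that all of them lie in the core. Among the first $10(\ell-1)$ rows there is a row $h\ne h_0$ in which $\Gamma$ has $\sum_y|q(y,h)|\le n/10$. This row is light for every polymer of $\Gamma$ and $\Gamma'$, so $F$ does not change. If none of them lies in the core, there is nothing to prove.

In the remaining case, $\Gamma$ and $\Gamma'$ lie inside a shut valve. Fewer than $\ell/3$ rows contain a closed cell of $\Gamma$. The support of $\Gamma$ together with $N_x$ is connected, so on $\cG_\ell$ fewer than $10\ell/n$ rows contain a faulty cell of $\Gamma$. Hence $q$ vanishes in some row $h\ne h_0$, and all the values involved are zero.

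The last assertion follows from the same choice of a row with $\sum_y|q(y,h)|\le n/10$.
\end{proof}

We run the heat-bath dynamics of $\mu$ on all spins except those of the reservoirs. A reservoir spin changes by $\pm1$, and the rate of such a move $\sigma\to\sigma'$ is $\max(1,\nu(\sigma')/\nu(\sigma))$. These moves are reversible for $\nu$. The chain is irreducible. Let $\pi_K$ be its stationary measure, and put
$$
g=\sqrt{\pi_K/\nu},\qquad
\cE_e=\sum_h\sum_\sigma\nu(\sigma)\big(g(\sigma+\one_{e,h})-g(\sigma)\big)^2,\qquad
\cE=\sum_e\cE_e .
$$
Here $\sigma+\one_{e,h}$ means that $\theta(e,h)$ is increased by $1$. For a reservoir the sum over $h$ has one term.

\begin{lemma}[Energy inequality]
\label{energy}
$\displaystyle \cE\le C_n\sum_s\pi_K\big((F(\sigma^s)-F(\sigma))^2\big)$.
\end{lemma}

\begin{proof}
For a move $\sigma\to\sigma'$, let $k$ be its rate times $\nu(\sigma)$, and let $k'$ be the same quantity for the reverse move. Write $g'=g(\sigma')$. Sums run over all moves. Stationarity and $\log t\le t-1$ give
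$$
0=\sum kg^2\log\frac{g'^2}{g^2}\le2\sum kg(g'-g)
=-\sum k(g'-g)^2+\frac12\sum(k-k')(g'^2-g^2).
$$
For reservoir moves $k'=k$. For flips $k'=ke^{F(\sigma')-F(\sigma)}$, where $|F(\sigma')-F(\sigma)|\le1$, and the rates are at most $1$. The Cauchy--Schwarz inequality now yields
$$
\sum k(g'-g)^2\le C\sum_s\pi_K\big((F(\sigma^s)-F(\sigma))^2\big).
$$
A unit increment of $\theta(e,h)$ consists of at most $\log_2n$ flips. Their rates are at least $1/C_n$, and they change $\nu$ by a factor at most $C_n$. Reservoir rates are at least $1$. Hence $\cE\le C_n\sum k(g'-g)^2$.
\end{proof}

\subsection{Main estimates}
For an integer-valued function $\psi$ on the links, $\sigma+\psi$ denotes the configuration in which $\psi(e)$ is added to all spins of each link $e$. If $\partial\psi=\one_x$, this adds $T_x$ to the current.

A vertex $x$ of $\cU_\ell$ of level $\ell$ lies above or below a unique bottom terminal $t$ of $\cU_\ell$. Let $\cE^x$ be the sum of $\cE_e$ over the links that can be reached from $t$ by going up, the links of level $\ell$ below $t$, and, if $\ell>\ell_0$, the path of $\cU_{\ell-1}$ that ends at the matching top terminal. For a fixed $\ell$, different terminals $t$ give disjoint sets of links.

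\begin{proposition}[Stability of the address]
\label{addr}
$\pi_K(\cG_\ell^c)\le2^{-3An\ell}$ for all $\ell$.
\end{proposition}

\begin{proposition}[Hardy-type inequality]
\label{hardy}
For every active vertex $x$ of level $\ell$ there is $\psi_x$ with $\partial\psi_x=\one_x$ such that
$$
\sum_{\sigma\in\cG_\ell}\nu(\sigma)\big(g(\sigma+\psi_x)-g(\sigma)\big)^2\le e^{Cn\ell}\,\cE^x .
$$
For $x=x_*$, the factor $e^{Cn\ell}$ can be replaced by $2^{3\varepsilon n\ell_0}$.
\end{proposition}

\begin{proposition}[Form bound]
\label{form}
For every active vertex $x$ of level $\ell$,
$$
\pi_K(\cB_x\cap\cG_\ell)\le e^{-cn\ell}+e^{Cn\ell}\,\cE^x .
$$
\end{proposition}

The constants $c$ and $C$ here do not depend on $\varepsilon$ or $A$. We take $\varepsilon\le c/100$.

\subsection{The Dirichlet form is small}
Each bottom terminal of level $\ell$ has at most $C_{n,d}4^\ell R_\ell$ active vertices of level $\ell$ attached to it, and each vertex is incident to $C_n\ell$ binary spins. By \eqref{lam}, the product of these numbers and any further factor $C_n$ is at most $2^{3\varepsilon n\ell}$. Also by \eqref{lam},
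$$
m_\ell\lambda_\ell^2=\lambda_*\lambda_\ell M^{\ell-\ell_0}\le\lambda_*^2\,2^{3\varepsilon n\ell}.
$$
Combining Lemmas \ref{almost} and \ref{energy}, estimate \eqref{lip}, and Propositions \ref{addr} and \ref{form}, we obtain
$$
\cE\le\lambda_*^2\sum_{\ell\ge\ell_0}2^{6\varepsilon n\ell}\big(e^{-cn\ell}+2^{-3An\ell}\big)
+\cE\sum_{\ell\ge\ell_0}\lambda_\ell^2\,2^{3\varepsilon n\ell}e^{Cn\ell}.
$$
We fix $A$ so large that $\lambda_\ell^2\,2^{3\varepsilon n\ell}e^{Cn\ell}\le e^{-n\ell}$. The last term is then at most $\cE/2$. Therefore
\begin{equation}
\label{small}
\cE\le\lambda_*^2e^{-cn\ell_0/2},\qquad
\pi_K(\cB_{x_*}\cap\cG_{\ell_0})\le2e^{-cn\ell_0}.
\end{equation}

\subsection{Violation of the DLR equations}
Let
$$
\rho=\exp\Big(-\beta\sum_h\big(|q(x_*,h)+1|-|q(x_*,h)|\big)\Big)
$$
be the Boltzmann factor for adding the wall $T_{x_*}$. It is a local function, it does not depend on $K$, and $\rho\le e^{C\ell_0}$. Write $\psi=\psi_{x_*}$, $\cG=\cG_{\ell_0}$ and $\Delta=F(\cdot+\psi)-F$. Then $\nu(\sigma+\psi)=\nu(\sigma)\rho e^\Delta$, and so
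\begin{align*}
\pi_K(\rho e^\Delta\one_\cG)&=\sum_{\sigma\in\cG}\nu(\sigma+\psi)\,g(\sigma)^2,\\
\pi_K(\cG)&=\sum_{\sigma\in\cG}\nu(\sigma+\psi)\,g(\sigma+\psi)^2 .
\end{align*}
By the triangle inequality, Proposition \ref{hardy} and \eqref{small}, the square roots of these two quantities differ by at most
$$
e^{C\ell_0}\big(2^{3\varepsilon n\ell_0}\cE\big)^{1/2}\le\lambda_*e^{-cn\ell_0/8}.
$$
By Lemma \ref{almost}, $\Delta=\lambda_*$ outside $\cB_{x_*}$. By \eqref{lip}, $|\Delta|\le Cn\ell_0\lambda_*$ everywhere. Hence
\begin{align*}
\big|\pi_K(\rho e^\Delta\one_\cG)-e^{\lambda_*}\pi_K(\rho)\big|
&\le e^{C\ell_0}\big(\pi_K(\cG^c)+n\ell_0\lambda_*\,\pi_K(\cB_{x_*}\cap\cG)\big)\\
&\le\lambda_*e^{-cn\ell_0/8},
\end{align*}
where we used $\pi_K(\cG^c)\le\lambda_*^3$. It follows that $|e^{\lambda_*}\pi_K(\rho)-1|\le C\lambda_*e^{-cn\ell_0/8}$. In particular,
\begin{equation}
\label{defect}
\pi_K(\rho)\le1-\lambda_*/2\qquad\text{for all large }K.
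\end{equation}

Let $\pi$ be a weak limit point of the $\pi_K$, with the dropped spins set to zero. A finite box of $\Z^d$ contains spins of only finitely many units. For large $K$, all its spins therefore belong to the finite system and flip at the rates \eqref{gen}. So $\pi(L\varphi)=0$ for all local $\varphi$. Local functions form a core for $L$, hence $\pi$ is stationary \cite[Ch.\,I]{L}.

In the infinite system, the wall $T_{x_*}$ can be added by changing finitely many spins: subtract $1$ on every link from the outlet up to $x_*$. This is a bijection of the configurations in a finite set, and its Boltzmann factor is $\rho$. By the DLR equations, $\rho$ has mean $1$ under every Gibbs state. By \eqref{defect}, $\pi(\rho)<1$. Thus $\pi$ is not a Gibbs state. \qed

\section{Proof of Proposition \ref{addr} (Stability of the address)}
\label{addr_sect}

Call a strip of $\cU_\ell$ \emph{final} if it belongs to a cable of rule (i). Each strip of $\cU_\ell$, $\ell<K$, is served by $10(r+1)$ strips of $\cU_{\ell+1}$, its \emph{parents}. A final strip and its ancestors form a tree, and the trees of different final strips are disjoint. For a spin $s$ in one of these trees, put $\xi_s=\one\{s\text{ is right}\}$.

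\medskip
Step 1. Define a Hamiltonian $H^*$ in the variables $\xi$. It keeps the bond energies and the input energies at level $K$. Each term \eqref{contact} is replaced by
$$
J\xi_y-2J\xi_y\prod_{i=0}^r\xi_{s_i}+3J\sum_{i=0}^r\xi_{s_i},
$$
where $y$ is the input spin in the chosen client. Each spin $s$ read by a valve cell gets the term $3J\xi_s$.

For a spin of the trees, consider the energy needed to change it from right to not right. In $H^*$ this quantity is an increasing function of the other $\xi$. In the true system it is at least as large as in $H^*$, whatever the remaining spins are. Indeed, \eqref{contact} contributes $J$ for $y$ if all $s_i$ are right, and at least $-J$ otherwise. It contributes at least $-J$ for each $s_i$, while the term of $H^*$ contributes at most $-J$. A valve cell contributes at least $-\beta n\ge-J$.

Heat-bath rates are monotone functions of this quantity. So the true process can be coupled to stay above the heat-bath chain of $H^*$. Letting time tend to infinity, we find that the law of $\xi$ under $\pi_K$ dominates the Gibbs measure $\mu^*$ of $H^*$. Under $\mu^*$ the trees are independent.

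\medskip
Step 2. For a strip $u$ of level $\ell$ in a tree, let $\mu_u$ be the Gibbs measure of those terms of $H^*$ that involve only $u$ and its ancestors. It satisfies the FKG inequality. Let $p_\ell$ be the largest $\mu_u$-probability, over such $u$, that the first column of $u$ has more than $\delta\ell$ zeros.

The marginal of $\mu_u$ on the ancestors has an increasing density with respect to the product of the measures $\mu_{u'}$ of the parents. So it dominates this product. With probability at least $1-10(r+1)p_{\ell+1}$, the first columns of the parents thus contain at most $10(r+1)\delta(\ell+1)\le\ell$ zeros in total. Given such a configuration of the ancestors, $u$ has the law described in Lemma \ref{strip}, with $\epsilon_k=2\prod_i\xi_{s_i}-1$. Hence
$$
p_\ell\le e^{-J\ell}+10(r+1)p_{\ell+1},\qquad p_K\le e^{-JK}.
$$
For large $J$ this gives $p_\ell\le2e^{-J\ell}$. By the second assertion of Lemma \ref{strip}, the spin of a final strip that is read by a valve is then zero with $\mu^*$-probability at most $2e^{-J}$.

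\medskip
Step 3. By Steps 1 and 2, the set of faulty cells under $\pi_K$ is dominated by a Bernoulli field of density $p=2re^{-J}$. The unit $\cU_k$ has at most $2^{3Ank}$ valve cells. Counting the connected sets through a given cell, and their subsets, we get
$$
\pi_K(\cG_\ell^c)\le\sum_{k\ge\ell}2^{3Ank}\,C^{n^2k}\,p^{10k/n}.
$$
This is at most $2^{-3An\ell}$ when $J$ is large. \qed

\section{Proof of Proposition \ref{hardy} (Hardy-type inequality)}
\label{hardy_sect}

Let $\|\cdot\|$ be the norm of $L^2(\one_{\cG_\ell}\nu)$. Shifts of the spins $\theta$ preserve $\cG_\ell$.

For an active vertex $y$ we define a random \emph{flow} $\Psi_y$ with $\partial\Psi_y=\one_y$. Choose uniformly a link $e$ whose lower vertex is $y$, and put
$$
\Psi_y=\one_e,\qquad \Psi_y=\one_e+\Psi_{x_1},\qquad\text{or}\qquad \Psi_y=\one_e+\Psi_{x_1}+\Psi_{x_2},
$$
according as $e$ is a reservoir, an ordinary link or a splitter. There is a choice only in the upward binary trees. Let
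$$
a_y=\mathbb E\,\|g(\cdot+\Psi_y)-g\|.
$$

\medskip
Step 1. Let $e$ be a splitter of level $k\ge\ell$. We pass from $\sigma$ to $\sigma+\Psi_y$ in three stages: add $\Psi_{x_1}$, then add $\Psi_{x_2}$, then increase the spins of $e$ one row at a time.

The first stage adds the wall $T_{x_1}$. By \eqref{lip}, it changes $\nu$ by a factor at most $e^{Ck}$. During the third stage the current differs from that of $\sigma$ by $\pm1$ in at most $Ck$ cells, so $\nu$ again stays within a factor $e^{Ck}$ of $\nu(\sigma)$. Changing variables in the second and third stages, we obtain
\begin{equation}
\label{rec1}
a_y\le a_{x_1}+e^{Ck}a_{x_2}+e^{Ck}\cE_e^{1/2}.
\end{equation}
If the links above $y$ are ordinary, the same argument gives
\begin{equation}
\label{rec2}
a_y\le\mathbb E\big[a_{x_1}+e^{Ck}\cE_e^{1/2}\big],
\end{equation}
where the expectation is over the choice of $e$. This includes the open valves, because on $\cG_\ell$ each of their vertices has fewer than $10k/n$ closed cells. For a link that meets a shut valve, $e^{Ck}$ in \eqref{rec2} must be replaced by $e^{Cnk}$. For a reservoir, $a_y\le\cE_e^{1/2}$.

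\medskip
Step 2. We iterate \eqref{rec1} and \eqref{rec2}, starting from $x$. The factor in front of $a_{x_2}$ is collected only on leaving a rack, hence at most once at each level $i$ with $R_i>1$. By the last bound in \eqref{lam},
\begin{equation}
\label{iter}
a_x\le\Lambda\sum_{k\ge\ell}e^{CAk/\varepsilon}\sum_{e\text{ of level }k}P_e\,\cE_e^{1/2},
\qquad P_e=\mathbb P(\Psi_x(e)=1).
\end{equation}
A flow can meet a shut valve only at its initial level, so we may take $\Lambda=e^{Cn\ell}$. A flow from $x_*$ meets none, and then $\Lambda=1$.

\medskip
Step 3. A flow from $x$ reaches at most $\lambda_\ell/\lambda_{k+1}$ top terminals of $\cU_k$. So it uses at most $C_{n,d}4^k\lambda_\ell/\lambda_{k+1}$ links of level $k$. At every level strictly between $\ell$ and $k$ it chooses one of $M$ leaves, so $P_e\le M^{-(k-\ell-1)}$. With \eqref{lam}, this gives
$$
\sum_{e\text{ of level }k}P_e^2\le C_{n,d}\,4^k\,2^{2\varepsilon n\ell}\,2^{-\varepsilon n(k-\ell)}.
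$$
Since $n$ is chosen after $A$ and $\varepsilon$, we may assume that $4e^{2CA/\varepsilon}\le2^{\varepsilon n/2}$. The Cauchy--Schwarz inequality in \eqref{iter} then yields
$$
a_x^2\le\Lambda^2\,\cE^x\,C_{n,d}\,2^{2\varepsilon n\ell}\sum_{k\ge\ell}2^{\varepsilon nk/2}\,2^{-\varepsilon n(k-\ell)}
\le\Lambda^2\,2^{3\varepsilon n\ell}\,\cE^x .
$$
We take for $\psi_x$ a realization of $\Psi_x$ with $\|g(\cdot+\psi_x)-g\|\le a_x$. \qed

\section{Proof of Proposition \ref{form} (Form bound)}
\label{form_sect}

Let $W$ be the set of links, other than reservoirs, within distance $n^2\ell$ of $x$. Since paths are much longer than $n^2\ell$, the set $W$ is a chain, or consists of three chains that meet at a vertex or at a splitter. If $W$ contains a splitter, let $Z$ be the set of its three vertices. Otherwise let $Z=\{x\}$. In both cases the vertices $z\in Z$ are active, have level $\ell$, and satisfy $\cE^z=\cE^x$.

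Consider the group $\mathbb G=\Z_n^N$, with one coordinate for each spin $\theta(e,h)$, $e\in W$, and one for each $z\in Z$. Here $N\le Cn^2\ell^2$. The group acts on configurations by translations. The first generators act by adding $\one_{e,h}$. The others act by adding the flows $\psi_z$ of Proposition \ref{hardy}. For a fixed $\sigma$, let $m_\sigma$ be the probability measure on $\mathbb G$ with $m_\sigma(a)\propto\mu(\sigma+a)$.

\medskip
Step 1. A \emph{cycle on $W$} is a cycle supported on the cells of the links of $W$ and of their vertices. Each $a\in\mathbb G$ adds a cycle on $W$ to the current. We claim that this homomorphism is onto.

Given a cycle $(q,j)$ on $W$, subtract the current of $\theta(e,h)=\sum_{h'<h}j(e,h')$. What remains has $j=0$, so by \eqref{cons} it is a combination of walls $T_y$. Each such $y$ is joined to some $z\in Z$ by ordinary links of $W$, and $T_y-T_z$ is produced by shifting the spins of those links. This proves the claim. Consequently, under $m_\sigma$ the current ranges over a coset of the group of cycles on $W$, with weights proportional to $e^{-\beta U}$.

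\medskip
Step 2. We show that, for every $\sigma$,
\begin{equation}
\label{cond}
m_\sigma(\{a:\sigma+a\in\cB_x\})\le e^{-\beta n\ell/7}.
\end{equation}
Suppose that $\Gamma_x$ equals a given cycle $\Gamma$ on $W$. Subtracting $\Gamma$ keeps the current in the coset and lowers $U$ by $U(\Gamma)$. So this event has probability at most $e^{-\beta U(\Gamma)}$. By \eqref{peierls}, the values $\Gamma$ with $U(\Gamma)\ge n\ell/3$ have total probability at most $C^\ell e^{-\beta n\ell/6}$.

If $\Gamma_x$ is not a cycle on $W$, then a chain of at least $n^2\ell/2$ non-zero cells leads from $N_x$ towards an end of $W$. By an end we mean a vertex of $W$ that also belongs to a link outside $W$, other than a reservoir. Setting the spins of $W$ and of any adjacent reservoir to zero, we see that the coset contains a current $\zeta^0$ which vanishes on all cells of $W$ except those of the ends. Write the current as $\zeta^0+\zeta$, where $\zeta$ is a cycle on $W$. The law of $\zeta$ has density at most $e^{Cn\ell}$ with respect to the law proportional to $e^{-\beta U(\zeta)}$. Under the latter law the previous argument applies to $\zeta$ itself, and the chain has probability at most $C^\ell e^{-\beta n^2\ell/4}$. For large $n$, the two bounds give \eqref{cond}.

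\medskip
Step 3. Order the coordinates of $\mathbb G$ as follows: first $Z$, then the splitter if there is one, then the chains one after another, link by link. Each cell contributes to the energy a term with values in $[0,\beta n]$. The hypothesis of Lemma \ref{cut} holds with $b=C\ell$.

Let $g_\sigma(a)=g(\sigma+a)$, and let $\bar g_\sigma$ be its mean under $m_\sigma$. We use $g_\sigma^2\le2\bar g_\sigma^2+2(g_\sigma-\bar g_\sigma)^2$. By \eqref{cond} and Lemma \ref{cut},
$$
m_\sigma\big(g_\sigma^2\,\one_{\cB_x}(\sigma+\cdot)\big)
\le2e^{-\beta n\ell/7}\,m_\sigma(g_\sigma^2)
+e^{Cn\ell}\sum_{i=1}^Nm_\sigma\big((g_\sigma(\cdot+\one_i)-g_\sigma)^2\big).
$$
By \eqref{lip}, $F$ oscillates by at most $1$ on the orbit of $\sigma$. So the same inequality holds, up to a factor $e$, with the weights $\nu(\sigma+a)$ in place of $m_\sigma(a)$. We sum it over $\sigma\in\cG_\ell$, which is invariant under $\mathbb G$, and divide by $|\mathbb G|$. Since $\nu g^2=\pi_K$, we obtain
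\begin{multline*}
\pi_K(\cB_x\cap\cG_\ell)\le Ce^{-\beta n\ell/7}\\
+e^{Cn\ell}\Big(\sum_{e\in W}\cE_e+\sum_{z\in Z}\sum_{\sigma\in\cG_\ell}\nu(\sigma)\big(g(\sigma+\psi_z)-g(\sigma)\big)^2\Big).
\end{multline*}
The first sum is at most $\cE^x$. The second is at most $3e^{Cn\ell}\cE^x$ by Proposition \ref{hardy}. \qed

\begin{thebibliography}{BKMP}

\bibitem[BKMP]{BKMP} N.\,Berger, C.\,Kenyon, E.\,Mossel and Y.\,Peres, Glauber dynamics on trees and hyperbolic graphs, {\em Probab. Theory Related Fields} 131 (2005), 311--340.

\bibitem[F]{F} J.\,Fritz, Stationary measures of stochastic gradient systems, infinite lattice models, {\em Z. Wahrsch. Verw. Gebiete} 59 (1982), 479--490.

\bibitem[G]{G} P.\,G\'acs, Reliable cellular automata with self-organization, {\em J. Stat. Phys.} 103 (2001), 45--267.

\bibitem[H]{H} R.\,Holley, Free energy in a Markovian model of a lattice spin system, {\em Comm. Math. Phys.} 23 (1971), 87--99.

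\bibitem[HS]{HS} R.\,Holley and D.\,Stroock, In one and two dimensions, every stationary measure for a stochastic Ising model is a Gibbs state, {\em Comm. Math. Phys.} 55 (1977), 37--45.

\bibitem[JK]{JK} B.\,Jahnel and J.\,K\"oppl, On the long-time behaviour of reversible interacting particle systems in one and two dimensions, {\em Preprint}, 2023.

\bibitem[KV]{KV} D.\,Kinzebulatov and R.\,Vafadar, SDEs with critical general distributional drifts: sharp solvability and blow-ups, {\em Preprint}, 2025.

\bibitem[KS]{KS} V.\,F.\,Kovalenko and Yu.\,A.\,Sem\"enov, $C_0$-semigroups in $L^p(\mathbb R^d)$ and $C_\infty(\mathbb R^d)$ spaces generated by differential expression $\Delta+b\cdot\nabla$, {\em Theory Probab. Appl.} 35 (1990), 443--453.

\bibitem[L]{L} T.\,M.\,Liggett, Interacting Particle Systems, Springer, 1985.

\end{thebibliography}

\end{document}
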